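\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\un}{\underline n}
\newcommand{\xs}{x_{\mathrm{sdp}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Gaussian mixtures with many or unequal clusters]{Cutoff for exact recovery of Gaussian mixtures\\ with many or unequal clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp cutoff on the separation of centers for exact recovery of a Gaussian mixture with $n$ observations and $K$ clusters of nearly equal size, for every $K=o(n)$ and in every dimension $p$. It was previously known for $K\lesssim\log n/\log\log n$. The cutoff is given by the formula of Chen and Yang with $\log n$ replaced by a packing exponent, which is asymptotic to $\log(nK)$ when $p\gg\log n$. We also find the cutoff for $n^{o(1)}$ clusters of arbitrary sizes at least $\sqrt n$. Finally, we prove matching sufficient and necessary conditions for exactness of the semidefinite relaxation of $K$-means. The relaxation attains the cutoff for all $K=o(\log n)$, and this range cannot be enlarged.
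\end{abstract}
\maketitle

\section{Introduction}

We observe independent vectors $X_1,\dots,X_n\in\R^p$ generated from an unknown partition $G^*=\{G_1^*,\dots,G_K^*\}$ of $[n]$, with $K\ge2$:
\begin{equation}\label{model}
X_i=\mu_k+\varepsilon_i\quad(i\in G_k^*),\qquad \varepsilon_i\sim N(0,\sigma^2I_p).
\end{equation}
The centers $\mu_k$ are unknown and $\sigma$ is known. We rescale so that $\sigma=1$; in general every threshold below is multiplied by $\sigma^2$. The problem is to determine how far apart the centers must be for $G^*$ to be recovered without error.

Let $X=(X_1,\dots,X_n)$. For a partition $G$, let $P_G=\sum_k|G_k|^{-1}\one_{G_k}\one_{G_k}^T$ be the projection onto the span of its indicator vectors. Maximum likelihood in \eqref{model} is the $K$-means method, which maximizes $\|XP_G\|_F^2$. Peng and Wei \cite{PW} relaxed it to the semidefinite program (SDP)
\begin{equation}\label{sdp}
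\max\big\{\langle X^TX,Z\rangle:\ Z\succeq0,\ Z\ge0,\ Z\one=\one,\ \tr Z=K\big\}.
\end{equation}
The SDP is \emph{exact} if its unique solution is $Z^*=P_{G^*}$.

The known thresholds on the squared separation can be written in terms of
\begin{equation}\label{psi}
\Psi(L,m)=4\Big(L+\sqrt{L^2+pL/m}\Big),\quad\text{the positive root of }x^2=8L\,(x+2p/m).
\end{equation}
Ndaoud \cite{Nd} proved that $\Psi(\log n,n/2)$ is the cutoff for two symmetric components. For nearly equal cluster sizes, Chen and Yang \cite{CY} proved that recovery is impossible below $\Psi(\log n,n/K)$ when $K\le\log n$. They also proved that the SDP is exact above this value when $K\le c\log n/\log\log n$, and they left the sharp threshold for unequal sizes open. For larger $K$, Even, Giraud and Verzelen \cite{EGV} determined the threshold up to unspecified constant factors. This leaves the following question.
\begin{quote}
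\emph{What is the cutoff when the clusters are many or unequal, and for which $K$ does the SDP attain it?}
\end{quote}

For nearly equal sizes we show that the cutoff is $\Psi(L_*,n/K)$ for all $K=o(n)$ and all $p$, where $L_*$ is defined in \eqref{Lstar}. In particular, the formula of \cite{CY} remains valid for $K=n^{o(1)}$. It is wrong by a constant factor when $K$ is a power of $n$ and $p\gg\log n$, and then the cutoff is $\Psi(\log(nK),n/K)$. For unequal sizes we obtain a pairwise formula. For the SDP we identify an additional cost in separation, equal to $2K(1+2\sqrt{p/n})$ plus a smaller-scale adjustment of $p$, which is negligible exactly when $K=o(\log n)$.

\subsection{Related work}
Giraud and Verzelen \cite{GV} proved exponential error bounds for \eqref{sdp}. Dual certificates for it appear in \cite{IMPV,LLLSW,CY}, and \cite{LLLSW} also gives a deterministic necessary condition. We start from the optimality conditions of \cite{CY}. The certificate there has rank-one blocks, as in \cite{IMPV}. We cancel the bulk of each rank-one term, which removes its effect on the spectrum. Our lower bounds use a Gaussian prior on the centers and changes of a single label, as in \cite{Nd,CY}. To treat all dimensions we add a lemma on the sharpness of Gaussian union bounds, proved by the stochastic method of \cite{BD,Le}. Evidence that the cutoff is computationally out of reach for large $K$ and $p$ is given in \cite{EGV,CV}.

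There are parallel results for networks. In the stochastic block model an SDP is optimal for $o(\log n)$ communities \cite{ABKK}, and Guo, Fang and Lu \cite{GFL} recently found its exactness boundary for logarithmically many. Their program constrains the diagonal, and its boundary has a different form from ours. A sum of two square roots of logarithms, as in Theorem~\ref{thm:unequal}, also governs exact recovery of a planted submatrix \cite{HWX}. The leave-one-out refinement in Section~\ref{sec:refine} follows the scheme of \cite{GMZZ}.

\subsection{Notation}
Limits are taken as $n\to\infty$, and all other parameters may depend on $n$. ``With high probability'' (w.h.p.) means with probability tending to one. The number $\alpha\in(0,1)$ is fixed, and $c,C$ are positive constants that may depend on it. Given cluster sizes $n_1,\dots,n_K$, put
\[
\un=\min_kn_k,\qquad w_{kl}=\frac1{n_k}+\frac1{n_l},\qquad m_{kl}=\frac2{w_{kl}},\qquad m=\min_{k\ne l}m_{kl}.
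\]
Thus $\un\le m\le\min(2\un,n/K)$. Let $\Delta_{kl}=\|\mu_k-\mu_l\|$. Let $\bar X_k$ be the sample mean of $G_k^*$, and set
\[
d_{kl}=\bar X_k-\bar X_l,\qquad \hat x_{kl}=\|d_{kl}\|^2-pw_{kl},\qquad \xi_i=X_i-\bar X_k\quad(i\in G_k^*).
\]
The residuals $\xi_i$ are independent of the sample means. On an enlarged probability space we may therefore write $\xi_i=\varepsilon_i'-\bar\varepsilon_k'$, where the $\varepsilon'_i$ are i.i.d.\ standard Gaussian and independent of the sample means. By Lemma~\ref{lem:chi}, the event
\begin{equation}\label{eventA}
\cA=\Big\{|\hat x_{kl}-\Delta_{kl}^2|\le C\big(\Delta_{kl}\sqrt{w_{kl}\log n}+w_{kl}\sqrt{p\log n}+w_{kl}\log n\big)\text{ for all }k\ne l\Big\}
\end{equation}
has probability $1-O(n^{-3})$.

\section{Main results}

We begin with the SDP. Let $n_k=|G_k^*|$, and define
\begin{equation}\label{xsdp}
H=\frac2m\big(n+2\sqrt{np}\big),\qquad
\xs=H+4\log n+4\sqrt{\log^2n+\frac{(\sqrt n+\sqrt p)^2\log n}{m}}.
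\end{equation}

\begin{thm}[Threshold of the SDP]\label{thm:sdp}\leavevmode
\begin{enumerate}
\item[(i)] For any $K$, $p$ and cluster sizes, if $\min_{k\ne l}\Delta_{kl}^2\ge(1+\alpha)\xs$, then the SDP is exact w.h.p.
\item[(ii)] Suppose that $K\log n=o(n)$, $\log n=o(p)$ and $\max_{k,l}\Delta_{kl}^2=o(\sqrt{p/\log n})$. If $\Delta_{kl}^2\le(1-\alpha)\xs$ for some pair with $m_{kl}=(1+o(1))m$, then w.h.p.\ $Z^*$ is not a solution of the SDP.
\end{enumerate}
\end{thm}

We have $\xs\le C(n/m+\log n)(1+\sqrt{p/n})$, and nearly equidistant centers exist when $p\gg\log n$ (Lemma~\ref{lem:L}). Hence $\xs$ is the sharp worst-case threshold of the SDP whenever $n/m+\log n=o(\sqrt{\min(n,p)/\log n})$.

For the information-theoretic results we allow small fluctuations of the cluster sizes, as in \cite{CY}. Fix nominal sizes $n_1,\dots,n_K$ with sum $n$, and an integer $r$ such that
\begin{equation}\label{tol}
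r\to\infty,\qquad r=o(\un).
\end{equation}
Let $\Theta(\Delta)$ be the set of all $(G^*,\mu)$ with $\big||G_k^*|-n_k\big|\le r$ and $\Delta_{kl}\ge\Delta$ for all $k\ne l$. For equal sizes, such an $r$ exists exactly when $K=o(n)$. The class used in \cite{CY} corresponds to $r\asymp\sqrt{(n/K)\log n}$. We call $x$ a \emph{cutoff} if, for every fixed $\alpha\in(0,1)$,
\[
\inf_{\hat G}\sup_{\Theta(\Delta)}\Prob(\hat G\ne G^*)\longrightarrow
\begin{cases}0&\text{if }\Delta^2\ge(1+\alpha)x,\\ 1&\text{if }\Delta^2\le(1-\alpha)x.\end{cases}
\]
Partitions are compared without regard to the numbering of their blocks.

Call $a_1,\dots,a_K\in\R^p$ a \emph{packing} if all mutual distances are at least $1$, and let
\begin{equation}\label{Lstar}
L_*=\min\Big\{L>0:\ \sum_{k\ne l}n_ke^{-L\|a_k-a_l\|^2}\le1\text{ for every packing}\Big\}.
\end{equation}

\begin{thm}[Cutoff for any number of clusters]\label{thm:many}
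Assume \eqref{tol} and $\max_kn_k/\un\to1$. Then $\Psi(L_*,n/K)$ is a cutoff. Moreover $\log n\le L_*\le\log(nK)$, and
\[
L_*\sim\log n\ \text{ if }\min(p,\log K)=o(\log n),\qquad
L_*\sim\log(nK)\ \text{ if }p/\log n\to\infty.
\]
For arbitrary sizes satisfying \eqref{tol}, exact recovery is possible w.h.p.\ when $\Delta^2\ge(1+\alpha)\Psi(L_*,m)$.
\end{thm}

\begin{thm}[Cutoff for unequal sizes]\label{thm:unequal}
Assume \eqref{tol}, $K=n^{o(1)}$ and $\un\ge\sqrt n$. Then
\[
\max_{k\ne l}\Psi(L_{kl},m_{kl}),\qquad\text{where }L_{kl}=\tfrac14\big(\sqrt{\log n_k}+\sqrt{\log n_l}\big)^2,
\]
is a cutoff.
\end{thm}

Thus $\Psi(\log n,m)$ is the cutoff whenever $\un=n^{1-o(1)}$. Under polynomial imbalance it can be too large. For $K=2$ and $\un=n^a$ with $1/2\le a<1$, the term $\log n$ must be replaced by $\frac14(1+\sqrt a)^2\log n$.

\begin{cor}[When the SDP is optimal]\label{cor}
Assume \eqref{tol}.
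\begin{enumerate}
\item[(i)] If $n/m=o(\log n)$, then $\Psi(\log n,m)$ is a cutoff and the SDP attains it. For equal sizes, the condition reads $K=o(\log n)$.
\item[(ii)] Suppose that the sizes are equal, $p/\log^3n\to\infty$, $K=o(n/\log^2n)$, and $K\ge c_0\log n$ for some fixed $c_0>0$. Then there are $c_1>0$ and centers with $\min_{k\ne l}\Delta_{kl}^2\ge(1+c_1)\Psi(L_*,n/K)$ for which w.h.p.\ $Z^*$ does not solve the SDP.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) we have $\un=n^{1-o(1)}$ and $\xs\sim\Psi(\log n,m)$. Apply Theorems~\ref{thm:sdp}(i) and~\ref{thm:unequal}.

In (ii), put $\kappa=K/\log n\ge c_0$. From \eqref{xsdp},
\[
\xs\ge\big(1+\min(\kappa/4,\sqrt\kappa)\big)\Psi(\log n,m),
\]
whereas $\Psi(L_*,m)\le(1+\log K/\log n)\Psi(\log n,m)$. Since $\log K/\log n=o(\sqrt\kappa)$, we get $\xs\ge(1+2c_1)\Psi(L_*,m)$ for some $c_1>0$. The assumptions also give $\Psi(L_*,m)=o(\sqrt{p/\log n})$. Apply Theorem~\ref{thm:sdp}(ii) to nearly equidistant centers.
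\end{proof}

\section{Semidefinite programming relaxation: primal and dual}

Put $A=X^TX$, $Q=I-Z^*$ and $\Xi=XQ=(\xi_1,\dots,\xi_n)$. For $\lambda\in\R$, let
\[
b_{kl}=\tfrac12\big(\|d_{kl}\|^2-\lambda w_{kl}\big)=\tfrac12\big(\hat x_{kl}-(\lambda-p)w_{kl}\big).
\]
Define a symmetric matrix $B^0$ with zero diagonal blocks by
\[
B^0_{ij}=b_{kl}+\langle\xi_i,d_{kl}\rangle+\langle\xi_j,d_{lk}\rangle\qquad(i\in G_k^*,\ j\in G_l^*,\ k\ne l).
\]

\begin{lem}[Sufficient condition]\label{lem:suff}
Suppose that $E=QEQ$ is symmetric with zero diagonal blocks, that $B^0+E$ is entrywise positive outside the diagonal blocks, and that $\lambda\ge\|\Xi\|_\op^2+\|E\|_\op$. Then the SDP is exact.
\end{lem}

\begin{proof}
Let $Z$ be feasible, and write $X=Y+\Xi$ with $Y=XZ^*$. Since $Z$ is symmetric and stochastic and $\sum_i\langle\xi_i,Y_i\rangle=0$,
\[
\langle A,Z^*-Z\rangle=\sum_{i,j}Z_{ij}\big(\tfrac12\|Y_i-Y_j\|^2+2\langle\xi_i,Y_i-Y_j\rangle\big)-\langle\Xi^T\Xi,Z\rangle.
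\]
The trace and row-sum constraints give $\langle Q,Z\rangle=\frac12\sum_{k\ne l}w_{kl}\one_{G_k^*}^TZ\one_{G_l^*}$. Therefore
\[
\langle A,Z^*-Z\rangle=\langle\lambda Q-\Xi^T\Xi-E,Z\rangle+\langle B^0+E,Z\rangle\ge0.
\]
Equality forces $Z$ to be block diagonal. In that case $ZZ^*=Z^*$, and $\langle Q,Z\rangle=0$ gives $ZQ=0$. Hence $Z=Z^*$.
\end{proof}

\begin{lem}[Necessary condition]\label{lem:nec}
If $K<n$ and $Z^*$ solves the SDP, then there are $\lambda\in\R$ and a symmetric $B\ge0$ with zero diagonal blocks such that
\begin{equation}\label{nec}
\lambda Q-\Xi^T\Xi-QBQ\succeq0,\qquad
\frac1{n_l}\sum_{j\in G_l^*}B_{ij}=b_{kl}+\langle\xi_i,d_{kl}\rangle\quad(i\in G_k^*,\ l\ne k).
\end{equation}
\end{lem}

\begin{proof}
A convex combination of $I$ and $\one\one^T/n$ is strictly feasible, so strong duality holds with attainment. Thus there are $\lambda\in\R$, $v\in\R^n$ and a symmetric $B\ge0$ such that
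\[
W=\lambda I+\tfrac12(v\one^T+\one v^T)-A-B\succeq0,\qquad WZ^*=0,\qquad\langle B,Z^*\rangle=0.
\]
The first claim is $QWQ\succeq0$. Let $\bar v_k$ be the mean of $v$ on $G_k^*$. For $i\in G_k^*$, the equation $(W\one_{G_k^*})_i=0$ reads $\frac12(v_i+\bar v_k)=\langle X_i,\bar X_k\rangle-\lambda/n_k$. Averaging over $i$ gives $\bar v_k=\|\bar X_k\|^2-\lambda/n_k$. Substituting both into $(W\one_{G_l^*})_i=0$ gives the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:sdp}}

The number $\xs$ is the fixed point of $\phi(x)=H+\sqrt{8(x+2p/m)\log n}$. Since $\phi(x)/\sqrt x$ is decreasing,
\begin{equation}\label{phi}
\phi(x)\le\sqrt{x\xs}\ \text{ for }x\ge\xs,\qquad\phi(x)\ge\sqrt{x\xs}\ \text{ for }0<x\le\xs.
\end{equation}
From \eqref{xsdp} we also have
\begin{equation}\label{Hbound}
x^2/(x+2p/m)\ge2n/m\qquad\text{for }x\ge H.
\end{equation}
We work on $\cA$, where $\hat x_{kl}=\Delta_{kl}^2+o(\Delta_{kl}^2+H)$ uniformly over pairs.

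\subsection{Exactness}
Define $\epsilon$ by $(1+2\epsilon)^2=1+\alpha/2$, and take $\lambda=p+(1+\epsilon)(n+2\sqrt{np})$. By Lemmas~\ref{lem:suff} and~\ref{lem:rmt}(a), it suffices to find $E$ with the required positivity and with $\|E\|_\op=o(n+\sqrt{np})$.

We have $\hat x_{kl}\ge(1+2\epsilon)^2\xs$, so $\hat x_{kl}\ge(1+2\epsilon)\phi(\hat x_{kl})$ by \eqref{phi}. Also $2b_{kl}\ge\hat x_{kl}-(1+\epsilon)H$ and $\|d_{kl}\|^2\le\hat x_{kl}+2p/m$. Using \eqref{Hbound} for the last inequality, we obtain
\begin{equation}\label{bbounds}
b_{kl}\ge(1+2\epsilon)\sqrt{2\log n}\,\|d_{kl}\|,\qquad c\hat x_{kl}\le b_{kl}\le\hat x_{kl},\qquad b_{kl}\ge c\sqrt{n/m}\,\|d_{kl}\|.
\end{equation}

Condition on the sample means. For $i\in G_k^*$ put $y^{kl}_i=\langle\xi_i,d_{kl}\rangle/b_{kl}$. These are centered Gaussian variables of variance at most $\|d_{kl}\|^2/b_{kl}^2$, and they sum to zero over $G_k^*$. Moreover $B^0_{ij}=b_{kl}(1+y_i^{kl}+y_j^{lk})$.

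Call a pair \emph{close} if $b_{kl}\le12\sqrt{\log n}\,\|d_{kl}\|$. By a union bound, w.h.p.\ $|y_i^{kl}|\le1/4$ for all $i$ and all pairs that are not close. On those blocks $B^0>0$, and we set $E=0$.

If a close pair exists, then \eqref{bbounds} gives $n/m=O(\log n)$. Hence $K=O(\log n)$ and $\un\ge cn/\log n$. For a close pair we also have $c\hat x_{kl}\le12\sqrt{(\hat x_{kl}+2p/m)\log n}$, and so
\begin{equation}\label{bclose}
b_{kl}\le C(1+\sqrt{p/n})\log n.
\end{equation}
Let $1-\eta=(1+\epsilon)/(1+2\epsilon)$ and $\delta=n^{-1/20}$. The first bound in \eqref{bbounds} gives
\[
\Prob(|y_i^{kl}|>1-\eta)\le2n^{-(1+\epsilon)^2},\qquad\Prob(|y_i^{kl}|>1/4)\le2n^{-1/16}.
\]
By a union bound and Markov's inequality, w.h.p.\ every vector $y^{kl}$ has all entries at most $1-\eta$ in absolute value, and at most $\delta n_k$ entries larger than $1/4$ in absolute value.

Fix a close pair, and write $y=y^{kl}$ and $z=y^{lk}$. Let $y^\circ_i=y_i\one\{|y_i|\le1/4\}$, and let $\tilde y$ be $y^\circ$ minus its mean. That mean is at most $\delta$ in absolute value. Define $z^\circ$ and $\tilde z$ in the same way, and set
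\[
E_{G_k^*G_l^*}=b_{kl}\,(yz^T-\tilde y\tilde z^T).
\]
This block has zero row and column sums, so $E=QEQ$. Its entries satisfy
\[
(B^0+E)_{ij}/b_{kl}=(1+y_i)(1+z_j)-y_i^\circ z_j^\circ+O(\delta).
\]
If $|y_i|,|z_j|\le1/4$, the main term equals $1+y_i+z_j\ge1/2$. Otherwise $y_i^\circ z_j^\circ=0$ and the main term is at least $\eta^2$. This proves positivity.

Finally, $\|y-\tilde y\|\le\sqrt{\delta n_k}$ and $\|y\|,\|\tilde y\|\le\sqrt{n_k}$, with the same bounds for $z$. The block therefore has Frobenius norm at most $2b_{kl}\sqrt{\delta n_kn_l}$. By \eqref{bclose},
\[
\|E\|_\op\le\|E\|_F\le C\sqrt\delta\,(n+\sqrt{np})\log n=o(n+\sqrt{np}).
\]
This proves (i).

\subsection{Failure}
By passing to subsequences we may assume that $p/n$ converges in $[0,\infty]$. Put $\epsilon=\alpha/12$. Suppose that $Z^*$ is a solution, and take $\lambda$ and $B$ from Lemma~\ref{lem:nec}. All the high-probability events used below are defined without reference to $\lambda$ and $B$.

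Taking the trace in \eqref{nec} gives $\lambda\ge\|\Xi\|_F^2/(n-K)$. Since $\|\Xi\|_F^2\sim\chi^2_{p(n-K)}$, w.h.p.\ $\lambda\ge p-\sqrt p$. On $\cA$ this gives $b_{kl}\le\Delta_{kl}^2+Cw_{kl}\sqrt{p\log n}$. Hence
\[
\sum_{i,j}B_{ij}=\sum_{k\ne l}n_kn_lb_{kl}\le n^2\max_{k,l}\Delta_{kl}^2+CnK\sqrt{p\log n}=o\big(n^2\sqrt{p/\log n}\big).
\]
Let $T$ be the projection onto the top $s\asymp\min(n,p)$ eigenvectors of $\Xi^T\Xi$, as in Lemma~\ref{lem:rmt}(b). Pair the first relation in \eqref{nec} with $T=QTQ$, and use $B\ge0$ to get
\begin{align*}
\lambda&\ge p+(1-\epsilon)(n+2\sqrt{np})-\frac{C\sqrt{s\log n}}{sn}\sum_{i,j}B_{ij}\\
&\ge p+(1-2\epsilon)(n+2\sqrt{np}).
\end{align*}
The last step uses $n\sqrt{p/s}\le C(n+\sqrt{np})$.

Now let $(k,l)$ be the pair in the statement. The row sums in \eqref{nec} are nonnegative, so
\[
\hat x_{kl}\ge(1-3\epsilon)H+2\max_{i\in G_k^*}\langle\xi_i,d_{lk}\rangle.
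\]
The maximum is nonnegative. If $n/m>\log^2n$, then \eqref{Hbound} gives $\xs\sim H$, and thus $\hat x_{kl}\ge(1-3\epsilon-o(1))\xs$. If $n/m\le\log^2n$, then $\log n_k\sim\log n$, and w.h.p.\ the maximum is $(1+o(1))\sqrt{2\log n}\,\|d_{kl}\|$. In that case $\hat x_{kl}\ge(1-3\epsilon)\phi(\hat x_{kl})$, and \eqref{phi} gives $\hat x_{kl}\ge(1-3\epsilon)^2\xs$. Both conclusions contradict the bound $\hat x_{kl}\le(1-\alpha+o(1))\xs$, which holds on $\cA$. This proves (ii). \qed

\section{Proof of the upper bounds in Theorems~\ref{thm:many} and~\ref{thm:unequal}}

We use a penalized form of $K$-means. For $0<t\le1/2$, let $\hat G$ maximize
\begin{equation}\label{pen}
F(G)=\frac t2\|XP_G\|_F^2+\sum_{l=1}^K\log\big(|G_l|!\big)
\end{equation}
over all partitions into $K$ nonempty blocks. The following proposition, in which $n_k=|G_k^*|$, is proved in Section~\ref{sec:prop}.

\begin{prop}[Penalized $K$-means]\label{prop}
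Fix $\epsilon\in(0,1/3)$ and let $\un\to\infty$. Let $J_{kl}=J_{lk}\ge\frac12\log n$, for $k\ne l$, be deterministic numbers with $V:=\sum_{k\ne l}n_ke^{-J_{kl}}\le\un$. Suppose that on $\cA$,
\begin{equation}\label{cond}
\tfrac12\big[t(1-t)\hat x_{kl}-t^2pw_{kl}\big]\ge(1+5\epsilon)J_{kl}\qquad(k\ne l).
\end{equation}
\begin{enumerate}
\item[(a)] If $V\le1$, then $\hat G=G^*$ w.h.p.
\item[(b)] With probability at least $\Prob(\cA)-e^{-\epsilon\un/2}$, for large $n$, the blocks of $\hat G$ can be numbered so that $\sum_{k\ne l}|G_k^*\cap\hat G_l|J_{kl}\le2\un$.
\end{enumerate}
\end{prop}

\subsection{Any number of clusters}\label{sec:tune}
Let $L\ge\frac12\log n$, and put $x=\Psi(L,m)$ and $t=4L/x$, using the nominal sizes. By \eqref{psi},
\[
t\le\tfrac12,\qquad\tfrac12\big[t(1-t)x-2t^2p/m\big]=L,
\]
and both terms in the bracket are $O(L)$. Suppose that $\Delta_{kl}^2\ge(1+\alpha)x$ for all pairs. Since $x\ge c(\log n+\sqrt{p\log n/m})$ and $m\to\infty$, on $\cA$ we have $\hat x_{kl}=(1+o(1))\Delta_{kl}^2$ uniformly. The actual sizes are within factors $1+o(1)$ of the nominal ones. The left side of \eqref{cond} is therefore at least $(1-o(1))L\Delta_{kl}^2/x$. So \eqref{cond} holds with $\epsilon=\alpha/20$ and
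\begin{equation}\label{J}
J_{kl}=\frac{L\Delta_{kl}^2}{(1+\alpha/2)x}\ge(1+\alpha/4)L\|a_k-a_l\|^2,
\end{equation}
where the points $a_k=\mu_k/\sqrt{(1+\alpha)x}$ form a packing.

Take $L=L_*$, which is at least $\log n$ by Lemma~\ref{lem:L}. Then \eqref{Lstar} gives $V\le(1+o(1))n^{-\alpha/4}$. Proposition~\ref{prop}(a) proves the upper bound in Theorem~\ref{thm:many}, for arbitrary sizes.

\subsection{Unequal sizes}\label{sec:refine}
Let $x=\max_{k\ne l}\Psi(L_{kl},m_{kl})$, and define $L$ by $\Psi(L,m)=x$. A pair with $m_{kl}=m$ shows that $L\ge\log\un\ge\frac12\log n$. With $t$ and $J$ as in Section~\ref{sec:tune}, we get $V\le Kn^{1/2-\alpha/8}=o(\un)$. Thus Proposition~\ref{prop}(b) applies to the full sample, and also to the sample with any one point removed. Each application fails with probability $O(n^{-3})$.

Fix $i$, and compute the estimator $\hat G^{(i)}$ without $X_i$. Number its blocks as in Proposition~\ref{prop}(b), and let $\hat n_l$ and $\hat\mu_l$ be their sizes and sample means. At most $5\un/\log n$ points are misplaced, so $\hat n_l\sim n_l$. By \eqref{J} and $\Delta_{kl}\ge\sqrt x$,
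\[
\sum_{k\ne l}|G_k^*\cap\hat G^{(i)}_l|\,\Delta_{kl}\le C\sqrt x\,\un/\log n.
\]
Hence the average of the true centers over block $l$ lies within $o(\sqrt x)$ of $\mu_l$.

There are at most $e^{11\un}$ partitions with so few misplaced points. For each of them, apply Lemma~\ref{lem:chi} with $u=12\un$ to the vectors $\hat\mu_l-\mu_k$ and $\hat\mu_k-\hat\mu_l$. For a vector with mean $v$, the error in that lemma is $O(\|v\|+\sqrt{p/\un}+1)$, and $\sqrt{p/\un}+1=o(x)$. So with probability $1-O(n^{-3})$, uniformly in $k$ and $l$,
\begin{align*}
\|\hat\mu_l-\mu_k\|^2-p/\hat n_l&=\Delta_{kl}^2+o(\Delta_{kl}^2+x),\\
\tilde x_{kl}:=\|\hat\mu_k-\hat\mu_l\|^2-p/\hat n_k-p/\hat n_l&=(1+o(1))\Delta_{kl}^2\qquad(k\ne l).
\end{align*}

Put $S_l=\|X_i-\hat\mu_l\|^2-p/\hat n_l$ and $h_l=\sqrt{2\log\hat n_l}$. Say that block $k$ \emph{beats} block $l$ if
\[
S_l-S_k>\tilde x_{kl}\,\frac{h_l-h_k}{h_l+h_k}.
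\]
This rule does not depend on the numbering, and at most one block beats all the others. If $i\in G_k^*$, then
\[
S_l-S_k=(1+o(1))\Delta_{kl}^2+2\langle\varepsilon_i,\hat\mu_k-\hat\mu_l\rangle,
\]
where $\varepsilon_i$ is independent of the $\hat\mu$'s. Therefore $k$ fails to beat $l$ only if a standard normal variable exceeds
\[
(1-o(1))\,\frac{h_k}{h_k+h_l}\cdot\frac{\Delta_{kl}^2}{\sqrt{\Delta_{kl}^2+pw_{kl}}}\ \ge\ \big(\sqrt{1+\alpha}-o(1)\big)h_k.
\]
Here we used \eqref{psi} and $(h_k+h_l)^2\sim8L_{kl}$. This event has probability at most $n_k^{-1-\alpha+o(1)}$. The sum over all $i$ and $l$ is at most $K^2n^{-\alpha/2+o(1)}\to0$.

Finally, assign $i$ to the block of the full-sample estimator $\hat G$ that has the largest overlap with the winning block of $\hat G^{(i)}$. All these partitions misplace $o(\un)$ points, so w.h.p.\ the result is $G^*$. \qed

\section{Proof of the lower bounds in Theorems~\ref{thm:many} and~\ref{thm:unequal}}

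The following lemma says that a Gaussian union bound is sharp for every configuration of points, whatever the correlations. It is proved in Section~\ref{sec:cross}.

\begin{lem}[Sharpness of the union bound]\label{lem:cross}
Let $G_k$ be disjoint nonempty subsets of $[n]$, and let $\theta_k$ be distinct points of $\R^p$ with
\[
\sum_{k\ne l}|G_k|e^{-\|\theta_k-\theta_l\|^2/2}\ge1/4.
\]
Let $u_{kl}$ be the unit vector along $\theta_l-\theta_k$, and let the $\varepsilon_i$ be i.i.d.\ $N(0,I_p)$. With probability $1-o(1)$, uniformly over all these choices, there are $k\ne l$ and $i\in G_k$ such that
\[
\langle\varepsilon_i,u_{kl}\rangle\ge\|\theta_l-\theta_k\|-4(\log n)^{3/8}.
\]
\end{lem}

For Theorem~\ref{thm:many}, put $L=L_*$. For Theorem~\ref{thm:unequal}, number the pair that attains the maximum as $1,2$, with $n_1\le n_2$. Fix and reveal the other clusters, placing their centers far away. This reduces the problem to two clusters, and we put $L=L_{12}$ and $m=m_{12}$. In both settings $L\asymp\log n$ and $w_{kl}\sim2/m$ for all remaining pairs. Let
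\[
x_1=(1-\alpha/2)\Psi(L,m),\qquad D^2=x_1+2p/m,\qquad\rho=x_1/D.
\]
By \eqref{psi},
\begin{equation}\label{rho}
(1-\alpha/2)^2\,8L\le\rho^2\le(1-\alpha/2)\,8L.
\end{equation}
We construct a prior that gives mass $1-o(1)$ to $\Theta(\Delta)$ and under which every estimator fails w.h.p.

\subsection{The prior on labels}
Draw $(s_k)$ uniformly among the integer vectors with $|s_k|\le r$ and $\sum_ks_k=0$. Then draw a labeling uniformly among those with cluster sizes $g_k=n_k+s_k$. Call cluster $k$ \emph{free} if $|s_k|<r$. Convolutions of symmetric unimodal sequences are symmetric and unimodal, so the law of $s_k$ is too. Hence $k$ is free with probability at least $1-2/(2r+1)$. Moving one point from a free cluster $k$ to a free cluster $l$ multiplies the prior probability by $(g_l+1)/g_k$.

It suffices to show that w.h.p.\ some such move multiplies the posterior probability of the true labeling by at least $n^c$. To see this, fix the data and a partition. Distinct labelings that induce this partition differ in more than two places, so they have no common neighbor under single moves. Those that admit such a move therefore have total posterior mass at most $n^{-c}$. It follows that every estimator succeeds with probability at most $n^{-c}+o(1)$.

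\subsection{The prior on centers}
By passing to subsequences, we may assume that either $p=O(\log n)$ or $p/\log n\to\infty$. In each case we construct points $a_k$ with $\|a_k-a_l\|\ge1-o(1)$. We show that w.h.p., uniformly over moves of a point $i$ from $k$ to $l$, the log-likelihood changes by
\begin{equation}\label{llr}
(1+o(1))\rho\|a_k-a_l\|\,\zeta_{il}-(1+o(1))\tfrac12\rho^2\|a_k-a_l\|^2.
\end{equation}
Here $\zeta_{il}=\langle\varepsilon_i',u_{kl}\rangle$, the unit vector $u_{kl}$ points along $a_l-a_k$, and the $\varepsilon'_i$ are i.i.d.\ standard Gaussian given the labeling and the $a_k$.

\smallskip\noindent\textbf{Case $p=O(\log n)$.}
For Theorem~\ref{thm:many}, the minimality of $L_*$ provides a packing with
\begin{equation}\label{energy}
\sum_{k\ne l}n_ke^{-(L-1)\|a_k-a_l\|^2}\ge1.
\end{equation}
For Theorem~\ref{thm:unequal}, take two points at distance $1$. Use the fixed centers $\mu_k=\sqrt{x_1}\,a_k$. Since $m\to\infty$, we have $\rho^2\sim x_1$, and \eqref{llr} holds with $\varepsilon_i'=\varepsilon_i$.

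\smallskip\noindent\textbf{Case $p/\log n\to\infty$.}
Given the labeling, draw the centers independently as $\mu_k\sim N(0,\tau I_p/g_k)$, where $\tau=x_1m/(2p)$. By Lemma~\ref{lem:chi}, w.h.p.\ $\Delta_{kl}^2\sim x_1$ for all pairs, so the parameter lies in $\Theta(\Delta)$. After the centers are integrated out, the rows of $X$ are i.i.d.\ $N(0,I+\tau P_G)$. Up to a constant, the log-likelihood is therefore $\frac\beta2\|XP_G\|_F^2$, where $\beta=\tau/(1+\tau)=x_1/D^2$. The move changes it by
\begin{align*}
&\frac\beta2\Big[\frac{g_k}{g_k-1}\|\xi_i\|^2-\frac{g_l}{g_l+1}\|\xi_i+d_{kl}\|^2\Big]\\
&\qquad=\frac\beta2\,\frac{g_l}{g_l+1}\Big[2\langle\xi_i,d_{lk}\rangle-\|d_{kl}\|^2+w_{kl}\frac{g_k}{g_k-1}\|\xi_i\|^2\Big],
\end{align*}
where now $w_{kl}=1/g_k+1/g_l$. Both $\|d_{kl}\|^2/((1+\tau)w_{kl})$ and $g_k\|\xi_i\|^2/(g_k-1)$ have the $\chi_p^2$ law, so w.h.p.\ they all equal $p+O(\sqrt{p\log n})$. Since $\sqrt{p\log n}/m=o(x_1)$, the last two terms in the bracket add up to $-(1+o(1))x_1$. Also $\|d_{kl}\|\sim D$.

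Put $a_k=\bar X_k/\max_{j,l}\|d_{jl}\|$, so that all distances lie in $[1-o(1),1]$. Write $\xi_i=\varepsilon_i'-\bar\varepsilon_k'$, and note that w.h.p.\ $\max_{k\ne l}|\langle\bar\varepsilon_k',u_{kl}\rangle|=o(\sqrt{\log n})$. Since $\beta D=\rho$ and $\beta x_1=\rho^2$, we obtain \eqref{llr}. In the setting of Theorem~\ref{thm:many}, \eqref{energy} holds again. Indeed, each term is at least the deterministic number $n_ke^{-L}$, and these numbers sum to at least $1$ because $L_*\le\log(n(K-1))$.

\subsection{An improving move}
Consider first Theorem~\ref{thm:many}. Apply Markov's inequality to the deterministic terms of \eqref{energy} in the first case, and to their deterministic lower bounds in the second. W.h.p.\ the pairs of free clusters contribute at least $1/2$. Since $g_k\ge n_k/2$, Lemma~\ref{lem:cross} applies to the free clusters with $\theta_k=\sqrt{2(L-1)}\,a_k$. It gives a move with $\zeta_{il}\ge(1-o(1))\sqrt{2L}\,\|a_k-a_l\|$. By \eqref{rho}, the quantity \eqref{llr} is then at least
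\[
\|a_k-a_l\|^2\rho\,\big((1-o(1))\sqrt{2L}-\rho/2\big)\ge c\log n.
\]
The prior ratio tends to $1$, so this is the required move.

For Theorem~\ref{thm:unequal}, both clusters are free w.h.p. Put $h_k=\sqrt{2\log n_k}$. W.h.p.\ the largest $\zeta_{i2}$ over cluster $1$ is $(1+o(1))h_1$. The logarithm of the prior ratio is $(h_2^2-h_1^2)/2+o(1)$. The log-posterior therefore increases by
\[
\rho h_1-\frac{\rho^2}2+\frac{h_2^2-h_1^2}2+o(\log n)=\frac12(h_1+h_2-\rho)(h_2-h_1+\rho)+o(\log n).
\]
This is at least $c\log n$, by \eqref{rho}, $8L=(h_1+h_2)^2$ and $h_2\ge h_1$. \qed

\section{Discussions}

\noindent\textbf{The packing exponent.}
Theorem~\ref{thm:many} gives an explicit constant except when $p$, $\log K$ and $\log n$ all have the same order. In that window it identifies the cutoff with the extremal problem \eqref{Lstar}, which we do not solve. That problem involves contact numbers of sphere packings: a packing in which each point has on average $N$ neighbors at distance $1$ gives $L_*\ge\log(nN)-o(1)$.

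\smallskip\noindent\textbf{Cluster sizes.}
Our lower bounds, like that of \cite{CY}, use the freedom to change cluster sizes. We make no lower-bound claim for sizes that are known exactly. For unequal clusters outside the range of Theorem~\ref{thm:unequal}, we have only the sufficient conditions in Theorems~\ref{thm:sdp} and~\ref{thm:many}.

\smallskip\noindent\textbf{Computation.}
We do not claim that \eqref{pen} can be maximized in polynomial time. Corollary~\ref{cor}(ii) concerns exactness of \eqref{sdp} only. It does not exclude other efficient methods, such as rounding followed by refinement, which succeeds beyond the exactness boundary in the block model \cite{GFL}.

\section{Proof of key lemmas}

\subsection{Proof of Proposition~\ref{prop}}\label{sec:prop}
\noindent\textbf{Step 1: an exponential moment.}
Fix a partition $G$, and put $P=P_G$ and $\Lambda=Z^*(I-P)Z^*$. We claim that
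\begin{equation}\label{mgf}
\E\exp\Big\{\frac t2\big(\|XP\|_F^2-\|XZ^*\|_F^2\big)+\frac{t(1-t)}2\tr(X\Lambda X^T)\Big\}\le\exp\Big\{\frac{tp}2\tr\Lambda\Big\}.
\end{equation}
The rows of $X$ are independent, so we may take $p=1$. Choose principal vectors for the two ranges. These are orthonormal bases $(u_j)$ of the range of $Z^*$ and $(c_ju_j+s_ju_j')$ of the range of $P$, with $c_j^2+s_j^2=1$. The $u_j'$ with $s_j>0$ are orthonormal and orthogonal to the range of $Z^*$. Then $\Lambda=\sum_js_j^2u_ju_j^T$.

The variables $y=Xu_j$ and $z=Xu_j'$ are independent Gaussians of variance one, also across $j$, and $z$ is centered. So the expectation factorizes over $j$. Dropping the index and integrating over $z$, each factor equals
\[
\E\exp\Big\{\frac t2\big((cy+sz)^2-y^2\big)+\frac{t(1-t)}2s^2y^2\Big\}=(1-ts^2)^{-1/2}\,\E e^{-by^2/2},\qquad b=\frac{(1-t)t^2s^4}{1-ts^2}.
\]
Whatever the mean of $y$, we have $\E e^{-by^2/2}\le(1+b)^{-1/2}$. The factor is thus at most $(1-ts^2+(1-t)t^2s^4)^{-1/2}$. This is at most $e^{ts^2/2}$ because $1-t\ge1/2$, and \eqref{mgf} follows.

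\smallskip\noindent\textbf{Step 2: reduction to a sum.}
Let $N_{kl}=|G_k^*\cap G_l|$ and $g_l=|G_l|$. The pairwise formula for a sum of squares gives
\[
\tr(X\Lambda X^T)=\|XZ^*(I-P)\|_F^2=\sum_l\frac1{g_l}\sum_{j<k}N_{jl}N_{kl}\|d_{jk}\|^2.
\]
Taking $X=I_n$ shows that $\tr\Lambda$ is the same sum with $w_{jk}$ in place of $\|d_{jk}\|^2$. For a nonzero vector $v$ of $K$ nonnegative integers with sum $|v|$, define
\[
\gamma(v)=\frac1{|v|}\sum_{j<k}v_jv_kJ_{jk},\qquad\text{and put}\qquad\Gamma(G)=\sum_l\gamma(N_{\cdot l}).
\]
The left side of \eqref{cond} equals $\frac12[t(1-t)\|d_{kl}\|^2-tpw_{kl}]$. Hence \eqref{mgf} and Markov's inequality give
\begin{equation}\label{single}
\Prob\big(\cA,\ F(G)\ge F(G^*)\big)\le\frac{\prod_lg_l!}{\prod_kn_k!}\,e^{-(1+5\epsilon)\Gamma(G)}.
\end{equation}
Let $\Sigma$ be the sum of the right side over all unordered partitions, with $4\epsilon$ in place of $5\epsilon$. We shall prove that
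\begin{equation}\label{Sigma}
\Sigma\le e^{\nu+1/n},\qquad\text{where }\nu=2n^{-\epsilon/2}V.
\end{equation}
Exactly $\prod_kn_k!/\prod_{k,l}N_{kl}!$ ordered partitions have a given matrix $N$. Their total contribution to $\Sigma$ is at most the product, over the columns $v$ of $N$, of $\binom{|v|}ve^{-(1+4\epsilon)\gamma(v)}$. Here $\binom{|v|}v$ is the multinomial coefficient.

\smallskip\noindent\textbf{Step 3: counting.}
Call a column $v$ \emph{$k$-pure} if $v_k\ge|v|/(1+\epsilon)$. This can hold for at most one $k$. Let $U$ be the set of $k$ for which no column of $N$ is $k$-pure. Number the blocks of $G$ so that column $k$ is $k$-pure for every $k\notin U$. For every $v$,
\begin{equation}\label{gini}
\gamma(v)\ge\frac{\log n}4\sum_kv_k\Big(1-\frac{v_k}{|v|}\Big)\ge\frac{\epsilon\log n}8\sum_{k:\ v\text{ not }k\text{-pure}}v_k.
\end{equation}
Summing over columns gives $\Gamma(G)\ge\frac\epsilon8|U|\un\log n$. The contribution of $N$ is therefore at most
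\[
n^{-\epsilon^2\un|U|/8}\prod_l\omega(N_{\cdot l}),\qquad\text{where }\omega(v)=\binom{|v|}ve^{-(1+3\epsilon)\gamma(v)}.
\]

Suppose that $v$ is $k$-pure. Then $|v|\le2n_k$ and
\begin{equation}\label{pure}
\gamma(v)\ge(1+\epsilon)^{-1}\sum_{j\ne k}v_jJ_{jk}.
\end{equation}
Since $1+3\epsilon\ge(1+\epsilon)^2$, it follows that
\[
\omega(v)\le\prod_{j\ne k}\frac{(2n_kn^{-\epsilon/2}e^{-J_{jk}})^{v_j}}{v_j!}.
\]
This bound does not involve $v_k$. Its sum over $(v_j)_{j\ne k}$ is $e^{\nu_k}$, where $\nu_k=2n^{-\epsilon/2}n_k\sum_{j\ne k}e^{-J_{jk}}$. Note that $\sum_k\nu_k=\nu$.

Next consider columns that are pure for no $k$. Put $J_{kk}=0$ and $R_{jk}=e^{-J_{jk}/2}$. Since $V\le\un$, we have $\|R-I\|_F\le1$, and so $\|R\|_\op\le2$. Let $z\in[K]^g$ be a word with letter counts $v$, and let $\pi$ be a uniform permutation of $[g]$. Then $\gamma(v)=\E_\pi\frac12\sum_{i<g}J_{z_{\pi(i)}z_{\pi(i+1)}}$. Jensen's inequality and summation over words give
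\[
\sum_{|v|=g}\binom gve^{-\gamma(v)}\le\sum_{z\in[K]^g}\prod_{i<g}R_{z_iz_{i+1}}=\one^TR^{g-1}\one\le K2^{g-1}.
\]
By \eqref{gini}, the total $\omega$-weight of these columns is at most $\sum_{g\ge1}K2^{g-1}n^{-3\epsilon^2g/8}\le n$ for large $n$. The pure columns, in which $v_k\le n_k$, have total weight at most $\sum_kn_ke^{\nu_k}\le ne^\nu$. So the sum of $\omega$ over all possible columns is at most $2ne^\nu$.

The row sums of $N$ are fixed. Hence $N$ is determined by $U$, the columns indexed by $U$, and the off-diagonal entries of the other columns. Summing over these data gives
\[
\Sigma\le\prod_{k=1}^K\big(e^{\nu_k}+2ne^\nu n^{-\epsilon^2\un/8}\big).
\]
Since $\nu\le\un$ and $\un\to\infty$, the second term in each factor is at most $n^{-2}$ for large $n$. This proves \eqref{Sigma}.

\smallskip\noindent\textbf{Step 4: conclusion.}
The partition $G^*$ contributes $1$ to $\Sigma$. If $V\le1$, then \eqref{single} gives $\Prob(\cA,\hat G\ne G^*)\le\Sigma-1\to0$, which is (a). In general,
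\[
\Prob\big(\cA,\ \Gamma(\hat G)>\un\big)\le e^{-\epsilon\un}\Sigma\le e^{-\epsilon\un/2}.
\]
If $\Gamma(\hat G)\le\un$, then $U$ is empty for large $n$, and \eqref{pure} gives (b). \qed

\subsection{Proof of Lemma~\ref{lem:cross}}\label{sec:cross}
We first prove a decoding bound.

\begin{lem}\label{lem:decode}
Let $n\ge3$, and let $\theta_1,\dots,\theta_M\in\R^p$, with $M\le n$, satisfy $\sum_{k\ne l}e^{-\|\theta_k-\theta_l\|^2/2}\le1$. Let $\ell$ have any distribution on $[M]$, and let $\varepsilon\sim N(0,I_p)$ be independent of it. Then $\ell$ can be guessed from $\theta_\ell+\varepsilon$ with success probability at least $1/(2\log n)$.
\end{lem}

\begin{proof}
Let $Y_s=s\theta_\ell+B_s$, where $B$ is a Brownian motion independent of $\ell$, and let $(\mathcal F_s)$ be the filtration of $Y$. Put $\eta_s=\E[\theta_\ell\mid\mathcal F_s]$ and $I=\int_0^1\E\|\eta_s\|^2ds$. The innovation $W_s=Y_s-\int_0^s\eta_u\,du$ is an $(\mathcal F_s)$-Brownian motion. Set
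\[
\tilde Y=W_1+2\int_0^1\eta_s\,ds=Y_1+\int_0^1\eta_s\,ds.
\]
The drift $2\eta$ is bounded and adapted. Girsanov's theorem and Jensen's inequality (the elementary half of the formula in \cite{BD}) give, for every Lipschitz $f$,
\begin{equation}\label{BD}
\log\E e^{f(\varepsilon)}\ge\E f(\tilde Y)-2I.
\end{equation}

Let $\psi_k(y)=\exp(\langle\theta_k,y\rangle-\|\theta_k\|^2)$, and take
\[
f=\log\Big(\sum_{k\ne l}\psi_k\psi_l+\frac1n\sum_k\psi_k^2\Big).
\]
Since $\E\psi_k(\varepsilon)\psi_l(\varepsilon)=e^{-\|\theta_k-\theta_l\|^2/2}$, the left side of \eqref{BD} is at most $\log2$.

Let $\pi_k=\Prob(\ell=k\mid\mathcal F_1)$. This is a function of $Y_1$ alone. Jensen's inequality with weights $\pi_k\pi_l$ gives
\[
f(\tilde Y)\ge2\sum_k\pi_k\log\psi_k(\tilde Y)-2\sum_k\pi_k\log\pi_k-(\log n)\sum_k\pi_k^2.
\]
As $\tilde Y$ is $\mathcal F_1$-measurable, the first sum has expectation
\[
\E\big[\langle\theta_\ell,\tilde Y\rangle-\|\theta_\ell\|^2\big]=\int_0^1\E\langle\theta_\ell,\eta_s\rangle\,ds=I.
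\]
Put $\kappa=\E\sum_k\pi_k^2$. By Jensen's inequality again, $-\E\sum_k\pi_k\log\pi_k\ge\log(1/\kappa)$. The terms $2I$ cancel in \eqref{BD}, which leaves
\[
\log2\ge2\log(1/\kappa)-\kappa\log n.
\]
Hence either $\kappa>1/2$ or $\kappa\ge\log2/\log n$. The posterior mode is correct with probability $\E\max_k\pi_k\ge\kappa$.
\end{proof}

We now prove Lemma~\ref{lem:cross}. Dilating the $\theta_k$ only strengthens its conclusion, so we may assume that the sum in the hypothesis equals $1/4$. Put $h=(\log n)^{1/4}$ and $q_{kl}=e^{-\|\theta_k-\theta_l\|^2/2}$. Let $T_k$ be the set of $l\ne k$ with $\|\theta_l-\theta_k\|\le3h^2$, and let $q_k=\sum_{l\in T_k}q_{kl}$. The omitted pairs contribute at most $n^{2-9/2}$, so $\sum_k|G_k|q_k\ge1/5$.

Fix $k$ with $T_k$ nonempty, and translate so that $\theta_k=0$. Apply Lemma~\ref{lem:decode} with the prior $q_{kl}/q_k$ on $T_k$. It gives disjoint sets $D_l\subset\R^p$ with
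\[
\sum_{l\in T_k}q_{kl}\,\Prob(\theta_l+\varepsilon\in D_l)\ge\frac{q_k}{2\log n}.
\]
Let $D_l'=\{y\in D_l:|\langle y-\theta_l,u_{kl}\rangle|\le h\}$. On $D_l'$ we have $\langle y,u_{kl}\rangle\ge\|\theta_l\|-h$. On the same set, the ratio of the $N(0,I)$ density to the $N(\theta_l,I)$ density is $q_{kl}e^{-\langle y-\theta_l,\theta_l\rangle}\ge q_{kl}e^{-3h^3}$. Hence, for $i\in G_k$ and large $n$,
\[
\Prob\Big(\varepsilon_i\in\bigcup_lD_l'\Big)\ge e^{-3h^3}q_k\Big(\frac1{2\log n}-2e^{-h^2/2}\Big)\ge\frac{e^{-3h^3}q_k}{4\log n}.
\]

Let $\mathcal M$ be the maximum of $\langle\varepsilon_i,u_{kl}\rangle-\|\theta_l-\theta_k\|$ over all $k\ne l$ and $i\in G_k$. By independence over $i$,
\[
\Prob(\mathcal M\ge-h)\ge1-\exp\Big(-\frac{e^{-3h^3}}{20\log n}\Big)\ge e^{-4h^3}.
\]
The variable $\mathcal M$ is a $1$-Lipschitz function of $(\varepsilon_i)$. Gaussian concentration first gives $\E\mathcal M\ge-h-\sqrt8\,h^{3/2}$, and then gives $\mathcal M\ge-4h^{3/2}$ w.h.p. \qed

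\section{Supporting lemmas}

\begin{lem}\label{lem:chi}
If $\zeta\sim N(v,wI_p)$ and $u>0$, then with probability at least $1-4e^{-u}$,
\[
\big|\|\zeta\|^2-\|v\|^2-pw\big|\le2\|v\|\sqrt{2wu}+2w\sqrt{pu}+2wu.
\]
\end{lem}

\begin{proof}
Expand the square. Use the Gaussian tail bound for the linear term and \cite[Lemma~1]{LM} for the quadratic term.
\end{proof}

\begin{lem}\label{lem:L}
The minimum in \eqref{Lstar} exists, and
\[
\log n\le L_*\le\min\{\log(n(K-1)),\ \log(2n)+p\log5\}.
\]
If $p/\log n\to\infty$, then there is a packing with all distances $1+o(1)$, and $L_*\sim\log(nK)$.
\end{lem}

\begin{proof}
The admissible values of $L$ form a closed half-line, which contains $\log(n(K-1))$. Equally spaced points on a line show that $L_*\ge\log n$.

By comparing volumes, at most $(2j+3)^p\le5^{jp}$ points of a packing lie at distance in $[j,j+1)$ from a given one. For $L=\log(2n)+p\log5$, the sum in \eqref{Lstar} is therefore at most $n\sum_{j\ge1}(2n)^{-j}\le1$.

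If $p/\log n\to\infty$, then by Lemma~\ref{lem:chi}, $K$ independent standard Gaussian points have all distances $(1+o(1))\sqrt{2p}$ w.h.p. Rescaling them gives the required packing. It shows that $L_*\ge(1-o(1))\log(n(K-1))$.
\end{proof}

\begin{lem}\label{lem:rmt}\leavevmode
\begin{enumerate}
\item[(a)] W.h.p.\ $\|\Xi\|_\op^2\le p+(1+o(1))(n+2\sqrt{np})$.
\item[(b)] Suppose that $K=o(n)$, $\log n=o(p)$, and $p/n$ converges in $[0,\infty]$. For each $\epsilon>0$ there is $c>0$ such that, with $s=\lceil c\min(n,p)\rceil$, the following holds w.h.p. The top $s$ eigenvalues of $\Xi^T\Xi$ are at least $p+(1-\epsilon)(n+2\sqrt{np})$. The projection $T$ onto their eigenvectors satisfies $|T_{ij}|\le C\sqrt{s\log n}/n$ whenever $i$ and $j$ lie in different clusters.
\end{enumerate}
\end{lem}

\begin{proof}
In an orthonormal basis of the range of $Q$, the matrix $\Xi$ is a $p\times N$ standard Gaussian matrix, where $N=n-K$. With probability at least $1-2/n$, its $\min(p,N)$ singular values lie between $|\sqrt N-\sqrt p|-\sqrt{2\log n}$ and $\sqrt N+\sqrt p+\sqrt{2\log n}$ \cite[Corollary~5.35]{Ve}. This gives (a), and it gives the eigenvalue bound in (b) when $p/n\to0$.

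If $p/n$ has a finite positive limit, the eigenvalue bound follows from the Marchenko--Pastur law \cite{MP}. That law puts positive mass near its upper edge, which corresponds to $(\sqrt N+\sqrt p)^2$. If $p/n\to\infty$, the bound follows from \cite{BY}: the spectral distribution of $(\Xi^T\Xi-pI_N)/\sqrt{Np}$ converges to the semicircle law on $[-2,2]$.

By rotation invariance, $T$ projects onto a uniformly random $s$-dimensional subspace of the range of $Q$. For a unit vector $v$ in that range, $v^TTv$ has the law of $\sum_{j\le s}z_j^2/\sum_{j\le N}z_j^2$ with $z_j$ i.i.d.\ standard normal. By Lemma~\ref{lem:chi} and $s\ge\log n$, it equals $s/N+O(\sqrt{s\log n}/n)$ with probability $1-O(n^{-3})$. Apply this in the directions $Q(e_i\pm e_j)$ to get $T_{ij}=sQ_{ij}/N+O(\sqrt{s\log n}/n)$ for all $i,j$. Finally, $Q_{ij}=0$ when $i$ and $j$ lie in different clusters.
\end{proof}

\end{document}
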